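\documentclass[reqno]{amsart}

\usepackage{amssymb,amsthm}
\usepackage[matrix,arrow]{xy}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{note}[equation]{Note}

\newcommand{\dfn}{\textbf}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\invlim}{\varprojlim\nolimits}

\begin{document}

\title{Ideals in pretriangulated categories: powers and phantoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a direct proof of Christensen's theorem that the powers of the
  ideal of a projective class again belong to projective classes.
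  One fill-in map and one subtraction take the place of the octahedral
  axiom, so the proof is valid in any pretriangulated category.
  We then turn to phantom maps of spectra and derive the generalized
  Milnor sequence from an explicit two-term resolution of the target.
  This needs neither Adams' representability theorem nor a spectral
  sequence.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{se:intro}

A class $\cP$ of objects in a triangulated category $\cS$ gives two ways
of measuring how complicated an object $X$ is.
We can count the layers needed to assemble $X$ from objects of $\cP$, or
we can ask how many maps invisible to $\cP$ can be composed, starting at
$X$, before the result must be zero.
The main theorem of Christensen's paper~\cite{ch} implies that, for a
projective class, the two measurements agree.
Our purpose is to show that this theorem is a consequence of the long
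exact sequences of a triangle and the existence of fill-in maps.

We recall the terminology.
A map $f : X \to Y$ and an object $P$ are \dfn{orthogonal} if $ft = 0$
for every $t : P \to X$.
Given a class $\cP$ of objects and a class $\I$ of maps, call a map
\dfn{$\cP$-null} if it is orthogonal to all of $\cP$, and call an object
\dfn{$\I$-projective} if it is orthogonal to all of $\I$.
Three things are required of a \dfn{projective class} $(\cP,\I)$:
the $\cP$-null maps are exactly those in $\I$;
the $\I$-projective objects are exactly those in $\cP$;
and every $X$ receives a map from an object of $\cP$ whose cofibre
$X \to Y$ belongs to $\I$.

By an \dfn{extension} of $P$ by $Q$ we mean the middle term of a cofibre
sequence $Q \to W \to P$.
Starting from $\cP_1 = \cP$, let $\cP_n$ consist of the retracts of
extensions of an object of $\cP$ by an object of $\cP_{n-1}$.
Let $\I^n$ consist of the composites of $n$ maps from $\I$.
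Here is the main theorem~\cite[Theorem~1.1]{ch}.

\begin{thm}\label{th:main}
  If $(\cP,\I)$ is a projective class, then so is $(\cP_n,\I^n)$ for
  every $n$.
\end{thm}

Section~\ref{se:products} proves this, together with its companions
in~\cite{ch} concerning products and the case $n = \infty$.
The original proof is already short, and the saving here lies in what the
proof depends on.
That proof first shows that a product of ideals is closed under sums.
It then takes the fibre of a composite and appeals to the octahedral
axiom to recognize this fibre as an extension.
We need neither step.
We write down the extension first, map it to $X$ by an arbitrary fill-in,
and factor any map that kills the fill-in by means of a subtraction.

The octahedral axiom has not merely been moved out of sight.
Chen, Ivanov, Liu, Lu, Sosnilo and Zhang~\cite{cillsz} have recently
shown that it does not follow from Verdier's other axioms, and our
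argument uses only those other axioms.
So Theorem~\ref{th:main} holds in a strictly larger class of categories
than the one for which it was stated.

Section~\ref{se:phantoms}, which is independent of
Section~\ref{se:products}, treats the principal result of~\cite{ch} about
phantom maps of spectra~\cite[Theorems~1.2 and~6.1]{ch}.
A map is \dfn{phantom} if it is orthogonal to every finite spectrum.

\begin{thm}\label{th:milnor}
  Suppose that a CW-spectrum $X$ is the union of a directed family
  $\{X_\alpha\}$ of finite CW-subspectra, and that $Y$ is any spectrum.
  Then restriction fits into an exact sequence
  \[ 0 \lra \invlim^1 [\Sigma X_\alpha, Y] \lra [X,Y]
       \lra \invlim [X_\alpha, Y] \lra 0 \]
  whose first term is the group of phantom maps, and
  $\invlim^i [\Sigma X_\alpha, Y] = 0$ for all $i \geq 2$.
\end{thm}

This theorem was first proved by Ohkawa~\cite{oh}.
The proof in~\cite{ch} quotes Adams' representability theorem and goes on
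to use minimal weak colimits and an Adams spectral sequence.
We replace all three by a diagonal argument.
Further comments on earlier work follow the proofs.

\section{Products and powers}\label{se:products}

The first part of this section multiplies two projective classes, and the
second deduces Theorem~\ref{th:main}.

Throughout the section $\cS$ is only \dfn{pretriangulated}, that is, it
satisfies Verdier's axioms TR1--TR3.
Thus every map extends to a triangle, triangles can be rotated, and a
commutative square between two triangles has a fill-in.
These axioms imply that $\cS(U,-)$ and $\cS(-,U)$ take triangles to exact
sequences~\cite[Section~1.1]{ne:book}.
We do not require projective classes to be closed under suspension.

\subsection{Products}

Write $\I\J$ for the class of composites $gf$ with $f$ in $\J$ and $g$
in $\I$.
For triangulated categories the following is~\cite[Proposition~3.3]{ch}.

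\begin{prop}\label{pr:product}
  Let $(\cP,\I)$ and $(\cQ,\J)$ be projective classes, and let $\cR$
  consist of the retracts of extensions of an object of $\cP$ by an
  object of $\cQ$.
  Then $(\cR,\I\J)$ is a projective class.
\end{prop}

\begin{proof}
  We establish two statements.
  \begin{enumerate}
  \item[(a)] Every map in $\I\J$ is orthogonal to every object of $\cR$.
  \item[(b)] For each $X$ there is a map $w : W \to X$, with $W$ in
    $\cR$, such that every $\phi : X \to Z$ with $\phi w = 0$ lies
    in $\I\J$.
  \end{enumerate}

  For (a), orthogonality passes to retracts, so consider a cofibre
  sequence $Q \to W \to P$ with $Q$ in $\cQ$ and $P$ in $\cP$.
  Let $t$ be a map out of $W$, followed by $f$ in $\J$ and $g$ in $\I$.
  Then $ft$ vanishes on $Q$, so it factors through $P$, so $gft = 0$.

  For (b), choose the lower triangle in the diagram below with $Q$ in
  $\cQ$ and $f$ in $\J$.
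  Choose $p : P \to Y$ with $P$ in $\cP$ and with cofibre in $\I$.
  Extend $\delta p$ to the upper triangle, and let $w$ be any fill-in:
  \[ \xymatrix{
     Q \ar[r] \ar@{=}[d] & W \ar[r]^{\pi} \ar@{-->}[d]^{w}
       & P \ar[r]^-{\delta p} \ar[d]^{p} & \Sigma Q \ar@{=}[d] \\
     Q \ar[r] & X \ar[r]^{f} & Y \ar[r]^-{\delta} & \Sigma Q .
  } \]
  Suppose that $\phi w = 0$.
  Then $\phi$ vanishes on $Q$, so $\phi = gf$ for some $g : Y \to Z$.
  Since $gp\pi = \phi w = 0$, we have $gp = e\delta p$ for some
  $e : \Sigma Q \to Z$.
  Now $g - e\delta$ kills $p$, so it factors through the cofibre of $p$
  and therefore lies in $\I$.
  As $\delta f = 0$,
  \[ \phi = (g - e\delta) f \in \I\J . \]

  Finally we read off the three conditions.
  The cofibre $c : X \to C$ of $w$ kills $w$, so it lies in $\I\J$;
  this is the third condition.
  An $\cR$-null map out of $X$ also kills $w$, so it too lies in $\I\J$.
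  If $X$ is $\I\J$-projective, then $c = 0$, so $X$ is a retract of $W$
  and lies in $\cR$.
  The two reverse inclusions are~(a).
\end{proof}

Statement (a) is the usual ghost lemma, with its usual proof; results of
this kind go back to Kelly~\cite{ke}.
The last paragraph is a variant of~\cite[Lemma~3.2]{ch}, arranged so that
$\I\J$ need not be known to be an ideal.
That it is one now follows, since it is the class of $\cR$-null maps.

The departure from~\cite{ch} is in (b), where we never identify the
cofibre of $w$ and so never need a good choice of fill-in.
The chase itself is of a classical kind.
It is one step of the Barratt--Whitehead lemma on ladders of exact
sequences~\cite{bw}, and a related fact about weak pushouts is stated,
but not used, in~\cite[Lemma~5.7]{ch}.
Fu and Herzog~\cite{fh} prove an analogue of the proposition for exact
categories, and Breaz and Modoi~\cite{bm} recover the triangulated
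statement from a general theory of special precovering ideals.
I do not know of an earlier proof for pretriangulated categories.

\subsection{Powers}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  The case $n = 1$ is the hypothesis.
  For $n > 1$, use induction and apply Proposition~\ref{pr:product} with
  $(\cQ,\J) = (\cP_{n-1},\I^{n-1})$.
  By definition, $\cR = \cP_n$ and $\I\J = \I^n$.
\end{proof}

\begin{note}
  The version in~\cite[Theorem~3.5]{ch} also allows $n = 0$ and
  $n = \infty$.
  The first case is trivial, as $\cP_0$ consists of the zero objects and
  $\I^0$ of all maps.
  In the second, $\cS$ is assumed to have coproducts,
  $\I^\infty = \bigcap \I^n$, and $\cP_\infty$ consists of the retracts
  of coproducts of objects from $\bigcup \cP_n$.
  Statement (a) for this pair follows from the finite cases.
  For (b), choose maps $W_n \to X$ with $W_n$ in $\cP_n$ and cofibre in
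  $\I^n$, and let $w$ be the induced map $\bigvee W_n \to X$.
  A map killing $w$ factors through each of these cofibres, and so lies
  in $\I^\infty$.
  The last paragraph of the proof of Proposition~\ref{pr:product} now
  applies unchanged.
\end{note}

\section{Phantom maps of spectra}\label{se:phantoms}

We now work in the stable homotopy category.
Milnor's sequence for a tower comes from a $(1-\text{shift})$ map built
out of the source.
For a general directed family we use such a map built out of the target.
The first part of the section constructs the resulting resolution, and the
second proves Theorem~\ref{th:milnor}.

We use the following basic facts about spectra (see~\cite{ma}).
The finite spectra form a triangulated subcategory with countably many
isomorphism classes and countable groups of maps.
For finite $W$, the functor $[W,-]$ takes wedges to sums, and
$[W,X] = \varinjlim\, [W,X_\alpha]$ in the situation of
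Theorem~\ref{th:milnor}.
Lastly, every spectrum can be obtained from spheres by forming wedges and
cofibres.

\subsection{Resolving the target}

Let $\cA$ be the abelian category of contravariant additive functors from
finite spectra to abelian groups, and write $hX$ for $[-,X]$ regarded as
an object of $\cA$.
A spectrum $E$ is \dfn{pure injective} if $hE$ is injective.

\begin{prop}\label{pr:resolution}
  Every spectrum $Y$ lies in a cofibre sequence $Y \to E^0 \to E^1$ such
  that $E^0$ and $E^1$ are pure injective and
  $0 \to hY \to hE^0 \to hE^1 \to 0$ is exact.
\end{prop}

For an abelian group $G$, let $G' = \prod_{n \geq 0} G / \bigoplus_{n \geq 0} G$.
There is a natural exact sequence
\begin{equation}\label{eq:shift}
  0 \lra G \lra G' \xrightarrow{\ 1-\text{shift}\ } G' \lra 0 ,
\end{equation}
in which the first map forms constant sequences and the second sends
$(y_n)$ to $(y_n - y_{n+1})$.
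Indeed, a sequence is eventually constant exactly when its differences are
eventually zero, and partial sums give surjectivity.
The proposition will follow from this and one lemma.

\begin{lemma}\label{le:injective}
  For any spectrum $Y$, the functor $H = [-,Y]'$ is injective in $\cA$.
\end{lemma}

\begin{proof}[Proof of Lemma]
  We use Baer's criterion~\cite[Chapter~V, \S2]{st}: an object of a
  Grothendieck category is injective if every map to it from a subobject
  of a member of a generating family extends over that member.
  So let $W$ be finite, let $S$ be a subobject of $hW$, and let
  $\theta : S \to H$ be a map.
  List all elements of the groups $S(V)$, with $V$ running through one
  finite spectrum in each isomorphism class, as $u_i : V_i \to W$ for
  $i \geq 1$.
  Represent $\theta(u_i)$ by a sequence $(z_{i,n})_n$ in $[V_i,Y]$.
  By the Yoneda lemma, to extend $\theta$ we need a sequence $(y_n)$ in
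  $[W,Y]$ such that, for each $i$, the equation
  \begin{equation}\label{eq:system}
    y_n u_i = z_{i,n}
  \end{equation}
  holds for all large $n$.

  Fix $k$, and put $V = V_1 \vee \cdots \vee V_k$.
  The map $u = (u_1,\dots,u_k) : V \to W$ lies in $S(V)$, and $\theta(u)$
  is represented by the maps $z_n = (z_{1,n},\dots,z_{k,n})$.
  The fibre $v : U \to V$ of $u$ has $U$ finite, and
  $\theta(u)v = \theta(uv) = 0$.
  Hence for large $n$ we have $z_n v = 0$, and $z_n$ factors through $u$.
  In other words, for large $n$ the equations~\eqref{eq:system} with
  $i \leq k$ have a common solution.

  Now for each $n$ choose $y_n$ to solve the equations with
  $i \leq k(n)$, where $k(n)$ is the largest integer between $0$ and $n$
  for which this is possible.
  We have just seen that $k(n)$ tends to infinity, so $(y_n)$ is as
  required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:resolution}]
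  If $A \to B \to C$ is a cofibre sequence and $hA \to hB$ is monic, then
  so is $h\Sigma A \to h\Sigma B$, and therefore $hC = hB/hA$.
  Thus the cofibre $E^0$ of $\bigvee_{n \geq 0} Y \to \prod_{n \geq 0} Y$
  has $hE^0 = H$.
  The diagonal $Y \to \prod Y \to E^0$ induces the first map
  of~\eqref{eq:shift} for $G = [-,Y]$, so its cofibre $E^1$ has
  $hE^1 = H/hY \cong H$.
  Both are pure injective by the lemma.
\end{proof}

Lemma~\ref{le:injective} adapts to spectra the algebraic compactness of
$\prod G/\bigoplus G$, an idea due to Balcerzyk, Hulanicki and
Mycielski~\cite{my}.
See Jensen and Lenzing~\cite{jl} for modules over countable rings and for
the use of such compactness results to bound pure injective dimension.
The existence of a resolution as in Proposition~\ref{pr:resolution} is
due to Christensen and Strickland~\cite[Proposition~1.6]{cs}, who take
Adams' representability theorem~\cite{ad} as an axiom.
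The relation between that theorem and homological dimension in $\cA$ is
developed by Neeman~\cite{ne:ba} and Beligiannis~\cite{be}.
The point of~\eqref{eq:shift} is that the two terms of the resolution are
the same explicit functor, so one lemma handles both.

\subsection{The Milnor sequence}

Recall from~\cite[Appendix~II, Section~3]{gz} that the derived limits of
an inverse system $\{G_\alpha\}$ of abelian groups are the cohomology
groups of the standard complex with terms
$\prod_{\alpha_0 \leq \cdots \leq \alpha_s} G_{\alpha_0}$.
For a direct system, the corresponding complex of sums computes the
derived colimits, and over a directed set these vanish in positive
degrees.

\begin{lemma}\label{le:acyclic}
  Let $X$ and $\{X_\alpha\}$ be as in Theorem~\ref{th:milnor}, and let $E$
  be pure injective.
  Then $[X,E] \to \invlim [X_\alpha,E]$ is an isomorphism, and
  $\invlim^i [X_\alpha,E] = 0$ for $i > 0$.
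\end{lemma}

\begin{proof}
  Because $hE$ is injective, the functor $T \mapsto \cA(hT,hE)$ takes
  cofibre sequences to exact sequences.
  It also takes wedges to products.
  The natural map $[T,E] \to \cA(hT,hE)$ is an isomorphism for spheres, by
  the Yoneda lemma, and hence for all spectra $T$.
  Since $hX = \varinjlim hX_\alpha$, the complex
  \[ \cdots \lra \bigoplus_{\alpha_0 \leq \alpha_1} hX_{\alpha_0}
     \lra \bigoplus_{\alpha_0} hX_{\alpha_0} \lra hX \lra 0 \]
  is exact.
  Applying $\cA(-,hE)$ gives an exact sequence
  \[ 0 \lra [X,E] \lra \prod_{\alpha_0} [X_{\alpha_0},E]
     \lra \prod_{\alpha_0 \leq \alpha_1} [X_{\alpha_0},E] \lra \cdots , \]
  which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:milnor}]
  Take $Y \to E^0 \to E^1$ from Proposition~\ref{pr:resolution}, and write
  $d_X$ for the induced map $[X,E^0] \to [X,E^1]$.
  Each $X_\alpha$ is finite, so
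  \[ 0 \lra [X_\alpha,Y] \lra [X_\alpha,E^0] \lra [X_\alpha,E^1] \lra 0 \]
  is an exact sequence of inverse systems.
  By Lemma~\ref{le:acyclic}, its long exact sequence of derived limits
  gives
  \[ \invlim [X_\alpha,Y] = \ker d_X , \qquad
     \invlim^1 [X_\alpha,Y] = \operatorname{coker} d_X , \]
  and $\invlim^i [X_\alpha,Y] = 0$ for $i \geq 2$.
  The same holds for $\Sigma X$ and $\{\Sigma X_\alpha\}$.
  On the other hand, mapping $X$ into the cofibre sequence gives an exact
  sequence
  \[ 0 \lra \operatorname{coker} d_{\Sigma X} \lra [X,Y]
       \lra \ker d_X \lra 0 . \]
  This is the sequence we want, and by naturality its surjection is the
  restriction map.
  Every map from a finite spectrum to $X$ factors through some $X_\alpha$,
  so a map restricts to zero exactly when it is phantom.
\end{proof}

\begin{note}
  Lemma~\ref{le:injective} depends on the countability of the category of
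  finite spectra.
  So the argument does not replace~\cite[Corollary~5.12]{ch}, an abstract
  variant in which representability of natural transformations is a
  hypothesis and no countability is assumed.
\end{note}

\end{document}
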